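# Growth on the $p$-adic character variety: an Amice–Vélu–Vishik theorem and a Hartogs phenomenon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L/\mathbb Q_p$ have degree $d\ge2$. We compare the order of a locally $L$-analytic distribution on $o_L$, with values in a finite extension of $L$, with the order of growth $\rho$ of its Fourier transform. The two are equal when $\rho<1/(d-1)$. In general they differ by at most $(d-2)\min(\rho,1)$, and this bound is attained for every $\rho\ge1$. We also prove a Hartogs theorem on the character variety, although it is a curve. A function defined near its boundary, over a finite extension of $L$, extends to the whole curve if $\rho<1$, and the threshold $1$ is sharp.

## 1. Introduction

Baldassarri [Ba] approaches Fourier expansions on $\mathbb Q_p$ through growth estimates for analytic functions. He expects an analogous theory, based on Lubin–Tate groups, over every finite extension $L$. We study the basic quantitative question for Fourier theory over $L$: how does the growth of a Fourier transform reflect the size of the distribution?

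Let $d=[L:\mathbb Q_p]\ge2$, $G=o_L$ and $Q=p^d$, and let $K/L$ be finite. Schneider and Teitelbaum [ST] showed that the locally $L$-analytic characters of $G$ form a rigid curve $\mathfrak X$ over $L$. The Fourier transform $\mu\mapsto F_\mu$ identifies $K$-valued locally $L$-analytic distributions with analytic functions on $\mathfrak X_K$. Over $\mathbb C_p$, the curve is the open unit disc of a Lubin–Tate group, with coordinate $Z$.

Let $|F|_s$ be the Gauss norm on the circle $v(Z)=Q^{-s}$, where $v(p)=1$ and $|p|=1/p$. For nonzero $\mu$ and $F$, put
$$\|\mu\|_n=\sup_{a\in G,\ j\ge0}\Big|\int_{a+p^nG}\Big(\frac{x-a}{p^n}\Big)^jd\mu\Big|,$$
$$\operatorname{ord}\mu=\limsup_{n\to\infty}\frac{\log_p\|\mu\|_n}{n},\qquad \rho(F)=\limsup_{s\to\infty}\frac{\log_p|F|_s}{s}.$$
With this normalization the logarithm has $\rho=1$.

### Previous results

Over $\mathbb Q_p$ one has $\operatorname{ord}\mu=\rho(F_\mu)$. This is the theorem of Amice–Vélu and Vishik [AV, Vi], on which the theory of non-ordinary $p$-adic $L$-functions rests.

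For general $L$ and coefficients in $\mathbb C_p$, one has only $\rho\le\operatorname{ord}\mu\le\rho+d-1$; compare [BK] and [C2, Remark 2.5]. Ardakov and Berger [AB] studied whether every function on $\mathfrak X$ that is defined over $L$ and bounded by $1$ comes from $o_L[[G]]$. Colović [Co] has proved this for all $L$. Berger, Sprang and Steingart [BSS] proved it independently for $d=2$, by a comparison of norms that also applies to unbounded functions. They showed that this comparison fails in degree $3$.

For $d\ge3$ and unbounded functions, I know of no improvement on the bound over $\mathbb C_p$.

### New results

**Theorem A.** *Let $\mu\ne0$ be $K$-valued, and put $\rho=\rho(F_\mu)$.*

1. *We have $\rho\le\operatorname{ord}\mu\le\rho+(d-2)\min(\rho,1)$.*
2. *If $\rho<1/(d-1)$, then $\operatorname{ord}\mu=\rho$. More precisely, if $0\le r<1/(d-1)$ and $|F_\mu|_s=O(p^{rs})$, then $\|\mu\|_n=O(n^rp^{rn})$.*
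3. *For every real $r\ge1$ there is an $L$-valued $\mu$ with $\rho(F_\mu)=r$ and $\operatorname{ord}\mu=r+d-2$.*

So the Amice–Vélu–Vishik theorem holds in small orders for every $L$, and in all orders exactly when $d\le2$. The case $r=0$ of (2) recovers Colović's theorem that bounded functions are measures. For $d\ge3$ and $1/(d-1)\le\rho<1$, I do not know whether the bound in (1) is attained.

Let $\mathscr R_K(\mathfrak X)$ be the Robba ring of Berger, Schneider and Xie [BSX]. It consists of the analytic functions over $K$ defined outside some affinoid of $\mathfrak X$.

**Theorem B.** *Every $F\in\mathscr R_K(\mathfrak X)$ with $\rho(F)<1$ extends analytically to $\mathfrak X$. There is an $F\in\mathscr R_L(\mathfrak X)$ with $\rho(F)=1$ that does not extend.*

This determines two of the coefficient rings introduced in [BSX] for $(\varphi,\Gamma)$-modules: the bounded Robba ring $\mathscr E_L^\dagger(\mathfrak X)$ and its completion $\mathscr E_L(\mathfrak X)$.

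**Corollary.** *We have $\mathscr E^\dagger_L(\mathfrak X)=\mathscr E_L(\mathfrak X)=o_L[[o_L]][1/p]$.*

Indeed, a function that is bounded near the boundary extends by Theorem B. It is then a measure by [Co], and the ring of bounded functions is already complete.

The upper bounds come from two local estimates. Write the group law of $\mathfrak X$ multiplicatively, and put
$$\operatorname{Res}_{a,n}F(x)=Q^{-n}\sum_{\xi\in\mathfrak X[p^n]}\xi(a)^{-1}F(x\xi),\qquad |F|_{s,n}=\max_{a\in G}|\operatorname{Res}_{a,n}F|_s .$$
The operator $\operatorname{Res}_{a,n}$ corresponds to restricting a distribution to $a+p^nG$.

**Theorem C.** *There is a constant $C$, depending only on $K$ and $L$, such that the following hold for every $n$ and every integer $s\ge s_0(n)$.*

1. *If $F$ is defined over $K$ and analytic on the circle $v(Z)=Q^{-s}$, then $|F|_{s,n}\le Cp^{(d-2)n}|F|_s$.*
2. *If $F$ is defined over $K$ and analytic on the disc $v(Z)\ge Q^{-s-(d-2)n}$, then $|F|_{s,n}\le C|F|_{s+(d-2)n}$.*

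### Method

Colović exploits ramification through Tate's traces at torsion points. We exploit it at every point of a large circle, through a derivation of the field of definition. This gives a second tangent direction $\lambda$ in which functions extend without loss (§§3–4).

The linear relations among the coordinates of $\lambda$ form a stable bundle of slope $-1/(d-2)$ on the Fargues–Fontaine curve (§5). A maximum principle derived from almost purity turns this slope into the shift $(d-2)n$ (§§6–7). Exactness in small orders uses a Witt vector version of an estimate from Arsovski's proof of the $p$-adic Kakeya conjecture (§8).

## 2. Preliminaries

Write $o=o_{\mathbb C_p}$. The letters $c$ (an integer) and $C$ denote constants that may change from line to line. They depend only on $K$, $L$ and fixed choices. In an identity of power series, $O(1)$ denotes a series whose coefficients are bounded by such a constant. "Almost all $x$" means all $x$ outside finitely many residue discs.

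### The disc

Let $\pi$, $q$, $e$ be a uniformizer, the residue cardinality and the ramification index of $L$. We use the Lubin–Tate group with $[\pi](Z)=\pi Z+Z^q$. Let $\chi$ be its character, and put $\tau=\chi_{\rm cyc}\chi^{-1}$.

By [ST] there is a nonzero $\Omega\in o$, with $\sigma\Omega=\tau(\sigma)\Omega$ for $\sigma\in\operatorname{Gal}(\bar L/L)$, such that the transform of the Dirac mass at $a$ is
$$\delta_a=\exp(ay)\in1+Zo[[Z]],\qquad y=\Omega\log_{LT}Z .$$
The $\delta_a$ span a dense subspace of $\mathcal O(\mathfrak X_{\mathbb C_p})$.

The Galois group acts on characters through their values, and on functions by $(\sigma F)(x)=\sigma(F(\sigma^{-1}x))$. This action preserves Gauss norms. A function defined over $K$ is invariant under $\operatorname{Gal}(\bar L/K)$; we call invariant functions *$K$-rational*. The functions $y$ and $\delta_a$ are $L$-rational.

For integers $s\ge1$ put $\mathcal D(s)=\{v(Z)\ge Q^{-s}\}$ and $\mathcal C(s)=\{v(Z)=Q^{-s}\}$. Since $Q^{-1}<1/(e(q-1))$, their preimages under $[p]$ are $\mathcal D(s+1)$ and $\mathcal C(s+1)$. In particular $|\log_{LT}Z|_s\le Cp^s$.

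Let $\varphi F=F\circ[p]$. Then $\operatorname{Res}_{a,n}F=\delta_a\varphi^n(F_{a,n})$ for a function $F_{a,n}$, which is $K$-rational if $F$ is. We have
$$F=\sum_{a\in G/p^nG}\delta_a\varphi^n(F_{a,n}),\qquad (F_{a,n})_{b,m}=F_{a+p^nb,\,n+m},$$
$$|F|_{s+n,n}=\max_a|F_{a,n}|_s,\qquad |F|_s\le|F|_{s,n}\le Q\,|F|_{s,n-1}.\tag{2.1}$$

The increasing seminorms $\|\cdot\|_n$ define the topology on distributions, and the Fourier transform is a topological isomorphism. Applying this to each $F_{a,n}$ gives, for any fixed $s\ge c$,
$$\|\mu\|_n\le C|F_\mu|_{s+n,n}\le C_s\|\mu\|_{n+c_s}.\tag{2.2}$$
In particular $\rho(F_\mu)\le\operatorname{ord}\mu$.

### Tubes

Fix a $\mathbb Z_p$-basis $a_1,\dots,a_d$ of $G$. The continuous characters $g$ of $G$ form an open polydisc with coordinates $T_i=g(a_i)-1$. Its $p^k$-torsion is $\mathfrak X[p^k]$.

Put $\mathfrak g=\operatorname{Hom}_{\mathbb Z_p}(G,L)$ and $\mathfrak g^\circ=\operatorname{Hom}_{\mathbb Z_p}(G,o)$, and fix $\varpi$ of valuation $p/(p-1)$. Let $B(k)$ be the disc $v(T)\ge p^{-k}v(\varpi)$. Then $B(0)^d=\exp(\varpi\mathfrak g^\circ)$, and $B(k)^d$ is its preimage under $g\mapsto g^{p^k}$. Thus $\log:B(k)^d\to\varpi p^{-k}\mathfrak g^\circ$ is finite étale, with group $\mathfrak X[p^k]$.

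**Lemma 2.1** (Amice)**.** *If $f$ is analytic on $B(k)^j$, then the average of $f$ over translations by $\mu_{p^k}^j$ has supremum norm at most $p^{2j}\|f\|$.*

*Proof.* It suffices to treat $j=1$. Weierstrass division gives
$$f=\sum_iR_i(T)\,\big(((1+T)^{p^k}-1)/\varpi\big)^i,$$
with $\deg R_i<p^k$ and $\|R_i\|\le\|f\|$. The coefficients of $R_i$ in the powers of $T$, hence in the powers of $1+T$, are at most $|\varpi|^{-1}\|f\|$. Averaging keeps the coefficient of $(1+T)^0$. ∎

For a lattice $\mathcal L\subset p^{-k}\mathfrak g^\circ$, that is, a free $o$-submodule of rank $d$, define the *tube*
$$P(\mathcal L)=\{g\in B(k)^d:\log g\in\varpi\mathcal L\}.$$
For a function $f$ on $\mathfrak X[p^k]$, let $\|f\|_{\mathcal L}$ be the infimum of the supremum norms of its analytic extensions to $P(\mathcal L)$. This norm increases with $\mathcal L$.

**Lemma 2.2.** *Suppose $\mathcal L\supset p^{-n}W$, where $W$ is a direct summand of $\mathfrak g^\circ$ of rank $j\ge1$. Then for all $a\in G$,*
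$$\Big|\sum_{\xi\in\mathfrak X[p^n]}\xi(a)^{-1}f(\xi)\Big|\le Cp^{-jn}\|f\|_{\mathcal L}.$$

*Proof.* Choose $j$ coordinates onto which $W$ projects isomorphically. The subvariety $\{g\in B(n)^d:\log g\in\varpi p^{-n}W\}$ of $P(\mathcal L)$ is then finite étale over $B(n)^j$, with group $\mu_{p^n}^{d-j}$. Multiply an extension of $f$ by $g(a)^{-1}$, take its trace to $B(n)^j$, and apply Lemma 2.1. ∎

## 3. The arithmetic direction

For $b\in L$ and $\ell\in\mathfrak g$, put $(b^*\ell)(a)=\ell(ba)$. This makes $\mathfrak g$ free of rank one over $L\otimes_{\mathbb Q_p}L=L\times L'$. Accordingly
$$\mathfrak g=L\cdot\mathrm{id}\oplus\mathfrak n,\qquad\dim_L\mathfrak n=d-1.$$
Fix a basis of $\mathfrak n$, and let $\mathfrak n^\circ$ be its $o$-span.

We use Fontaine's ring $B_2=B_{\rm dR}^+/t^2$, where $t=\log[\epsilon]$ [Fo]. It is an extension of $\mathbb C_p$ by $\mathbb C_pt$. It contains the finite extensions of $\breve L$, the completed maximal unramified extension of $L$. Let $A_2$ be the image of $o_L\otimes A_{\inf}$ in $B_2$. This is a complete, Galois-stable subring that maps onto $o$. Its kernel is $\mathfrak at$ for a bounded $o$-module $\mathfrak a\subset\mathbb C_p$.

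Lift $\Omega$ to $\tilde\Omega\in A_2$, and lift $\delta_a$ to $\delta_a^\natural\in1+ZA_2[[Z]]$. Define $\Lambda_a\in\mathbb C_p[[Z]]$ by
$$\tilde\delta_a:=\exp(a\tilde\Omega\log_{LT}Z)=\delta_a^\natural\,(1+t\Lambda_a).\tag{3.1}$$
Modulo $\mathfrak a[[Z]]$, the series $\Lambda_a$ is independent of $\delta_a^\natural$ and $\mathbb Z_p$-linear in $a$. We choose representatives that are linear in $a$. Let $\lambda$ be the $\mathfrak n$-component of $a\mapsto\Lambda_a$.

**Proposition 3.1.** *The series $\lambda$ converges on the open unit disc and has the following properties.*

1. *$\lambda\circ[b]=b^*\lambda+O(1)$, uniformly in $b\in o_L$. In particular $|\lambda|_s\le Cp^s$.*
2. *For each nonzero linear form $w$ on $\mathfrak n\otimes_L\mathbb C_p$, we have $\liminf_sp^{-s}|w(\lambda)|_s>0$.*
3. *There are a unit $\omega\in L'\otimes_L\mathbb C_p$ and $\nu\in\mathfrak n\otimes_LL[[Z]]$ with $\omega\lambda=\nu+O(1)$. The series $\nu$ also satisfies (1) and (2).*

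*Proof.* (1) Since $\tilde\delta_a\circ[b]=\tilde\delta_{ab}$, we have $\Lambda_a\circ[b]\equiv\Lambda_{ab}$ modulo $\mathfrak a[[Z]]$. The series $\Lambda_a$ converges near $0$. Taking $b=p^j$ shows that it converges on every $\mathcal D(s)$, with the stated bound.

(2) Let $\ell\in\operatorname{Hom}(G,\mathbb Z_p)$, and let $x$ be the character $a\mapsto\zeta_{p^j}^{\ell(a)}$. Lift $Z(x)$ to $z^\natural\in A_2$. Then $[p^j]z^\natural\in\mathbb C_pt$, so
$$\tilde\delta_a(z^\natural)^{p^j}=1+a\eta t$$
for some $\eta$ independent of $a$.

The element $\delta_a^\natural(z^\natural)$ lies in $[\epsilon^{1/p^j}]^{\ell(a)}(1+\mathfrak at)$. Its $p^j$-th power therefore lies in $1+\ell(a)t+p^j\mathfrak at$. By (3.1),
$$\ell(a)+p^j\Lambda_a(x)\equiv a\eta\pmod{p^j\mathfrak a}.$$
So $\lambda(x)+p^{-j}\ell_{\mathfrak n}$ is bounded, where $\ell_{\mathfrak n}$ is the $\mathfrak n$-component of $\ell$. These components span $\mathfrak n$, and $x\in\mathcal D(j+1)$. This proves (2).

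(3) In this paragraph $\sigma\in\operatorname{Gal}(\bar L/L)$ acts on the coefficients of series in $Z$. Since $\sigma\tilde\Omega-\tau(\sigma)\tilde\Omega\in\mathbb C_pt$, we have $\sigma\tilde\delta_a=\tilde\delta_{\tau(\sigma)a}(1+a\eta t)$, for a series $\eta$ independent of $a$. Also $\sigma t=\chi_{\rm cyc}(\sigma)t$. Taking $\mathfrak n$-components in (3.1) gives
$$\sigma\lambda=(\chi(\sigma)^{-1})^*\lambda+O(1),$$
uniformly in $\sigma$.

By the Hodge–Tate decomposition [Ta], the $L'$-part of the Tate module of the Lubin–Tate group, tensored with $\mathbb C_p$, has weight zero. Hence there is a unit $\omega$ with $\sigma\omega=\chi(\sigma)^*\omega$.

The coefficients of $\omega\lambda$ are now invariant up to a bounded error. Ax's theorem [Ax] says that an element of $\mathbb C_p$ moved by at most $\varepsilon$ under the Galois group of a field lies within $p^2\varepsilon$ of that field. This gives $\nu$. Properties (1) and (2) pass to $\nu$ because $\omega$ commutes with each $b^*$. ∎

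Let $L_m/L$ be the finite extension cut out by $\tau\bmod p^m$, with $L_0=L$.

**Lemma 3.2.** *There is a constant $c_0\ge1$ with the following property. For $m>c_0$ there are $\Omega_m\in L_m$ and an $L_m$-rational coordinate $Z_m$ on $\mathcal D(m-c_0)$ such that*
$$y=\Omega_m\log_{LT}Z_m,\qquad|\Omega_m-\Omega|\le Cp^{-m},\qquad|Z_m-Z|_s\le p^{s+c_0-m-2}\quad(s\le m-c_0).$$
*Moreover $Z_m=Z$ at the torsion points of this disc.*

*Proof.* Ax's theorem gives $\Omega_m$. Put
$$Z_m=Z+_{LT}\exp_{LT}\big((\Omega/\Omega_m-1)\log_{LT}Z\big).$$
The bound on $|Z_m-Z|_s$ follows from $|\log_{LT}Z|_s\le Cp^s$, and it shows that $Z_m$ is a coordinate. Near the origin $Z_m=\exp_{LT}(y/\Omega_m)$, so $Z_m$ is $L_m$-rational. ∎

Now fix $s$, and put $m=s+c_0$ and $K_m=K\breve L(LT[p^m])$. This field contains $L_m$, because $\chi_{\rm cyc}=N_{L/\mathbb Q_p}\circ\chi$ on inertia. Let $u$ be a uniformizer of $K_m$, with Eisenstein polynomial $E$ over $\breve L$. The different of $L(LT[p^m])/L$ has valuation $m-1/(e(q-1))$. Hence
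$$s\le m-1\le v(E'(u))\le m+c.\tag{3.2}$$

The value group of $K_m$ contains $Q^{-s}$. Rescale $Z_m$ by an element of $K_m$ to obtain a coordinate $z$ with $|z|_s=1$. The $K_m$-rational functions on $\mathcal C(s)$ that are bounded by $1$ then form the ring
$$R_s=o_{K_m}\langle z,z^{-1}\rangle.$$
By (3.2), the ring $R_s/p^s$ has two derivations, $\partial_1=\partial/\partial z$ and $\partial_2=\partial/\partial u$. For $x\in\mathcal C(s)$, choose $\kappa_j(x)\in\mathfrak g^\circ$ lifting $a_i\mapsto(\partial_j\delta_{a_i}/\delta_{a_i})(x)$.

**Lemma 3.3.** *The module $o\kappa_1(x)+o\kappa_2(x)+p^s\mathfrak g^\circ$ contains $p^c\,\mathrm{id}$ and $p^{s+c}\lambda(x)$.*

*Proof.* We have $\partial_1\delta_a/\delta_a=a\,\partial_1y$, and $\partial_1y$ has valuation at most $c$ at every point. This gives the first assertion.

In $B_2$, write $u=u^\natural+\beta t$ with $u^\natural\in A_2$. Then $E'(u)\beta t=-E(u^\natural)\in A_2$, so $|\beta|\le Cp^s$ by (3.2).

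Let $a$ be one of the $a_i$, and regard $\delta_a$ as a series $h\in o_{K_m}[[z]]\subset B_2[[z]]$. Write its coefficients as polynomials in $u$ over $o_{\breve L}$, of degree less than $\deg E$. Substituting $u^\natural$ for $u$ gives a unit $h^\natural\in A_2[[z]]$, and
$$h=h^\natural\,(1+t\beta\,\partial_2\delta_a/\delta_a).$$

Next, lift the series $Z(z)$ to $Z^\natural\in zA_2[[z]]$. Then $\Omega_m\log_{LT}Z_m-\tilde\Omega\log_{LT}Z^\natural=\eta t$ for some $\eta\in\mathbb C_p[[z]]$. By (3.1),
$$h=\delta_a^\natural(Z^\natural)\,\big(1+t(\Lambda_a(Z)+a\eta)\big).$$

Comparing the two expressions gives $\beta\,\partial_2\delta_a/\delta_a\equiv\Lambda_a(Z)+a\eta$ modulo $\mathfrak a[[z]]$. Thus the $\mathfrak n$-component of $\beta\kappa_2(x)$ differs from $\lambda(x)$ by a bounded vector. The second assertion follows from this, the bound on $\beta$, and the first assertion. ∎

## 4. Extension in two directions

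For a function $F$ and a point $x$, write $F_x(\xi)=F(x\xi)$ for $\xi\in\mathfrak X[p^k]$.

**Proposition 4.1.** *There is a constant $c$ with the following property. Let $s\ge(4d+2)k+2$, let $F$ be $K$-rational on $\mathcal C(s)$, and let $x\in\mathcal C(s)$. Then $\|F_x\|_{\mathcal L}\le p|F|_s$ for every lattice*
$$\mathcal L\subset\mathfrak g^\circ+p^{c-k}\big(o\cdot\mathrm{id}+o\cdot p^s\lambda(x)\big).$$

*Proof.* As in Dwork's method, we enlarge the domain of a Taylor series by pulling back along Frobenius.

Put $s'=s-2k$, $x'=[p^{2k}]x$ and $\kappa_j=\kappa_j(x')$. By Proposition 3.1(1), $\lambda(x')-p^{2k}\lambda(x)$ is bounded. By Lemma 3.3 it therefore suffices to treat
$$\mathcal L=\mathfrak g^\circ+p^{-k}(o\kappa_1+o\kappa_2).$$
Put $m=s'+c_0$. Let $R$ be the ring of $K_m$-rational functions on $\mathcal C(s)$ that are bounded by $1$. We show that $\|F_x\|_{\mathcal L}\le1$ for $F\in R$. Scaling by a power of $p$ then gives the result.

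*Step 1: Taylor expansion.* Leibniz's rule shows that
$$\theta(h)=\sum_{j\ge0}\frac{(\varpi p^k)^j}{j!}\big((\varepsilon_1\partial_1+\varepsilon_2\partial_2)^jh\big)(x')$$
defines a ring homomorphism $\theta:R_{s'}\to(o/p^{s'})[\varepsilon_1,\varepsilon_2]$. Lift the $\theta(\delta_{a_i})$ and take logarithms. This gives $\ell_\varepsilon\in\mathfrak g^\circ\langle\varepsilon_1,\varepsilon_2\rangle$ with
$$\ell_0=0,\qquad\ell_\varepsilon\equiv\varpi p^k(\varepsilon_1\kappa_1+\varepsilon_2\kappa_2)\pmod{\varpi p^{2k}},$$
$$\theta(\delta_a)\equiv\delta_a(x')\exp\ell_\varepsilon(a)\pmod{p^{s'}}\qquad\text{for }a\in\textstyle\bigoplus\mathbb Za_i.\tag{4.1}$$

*Step 2: coordinates on the tube.* The surjection $\mathfrak g^\circ\oplus o^2\to\mathcal L$ splits. So there are linear functions $\varepsilon_1(g),\varepsilon_2(g)$ of $\log g$, bounded by $1$ on $P(\mathcal L)$, such that
$$\Delta(g):=\log g-p^{-2k}\ell_{\varepsilon(g)}\in\varpi\mathfrak g^\circ .$$
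Put $g'=g\exp(-\Delta(g))$. Then $(g')^{p^{2k}}=\exp\ell_{\varepsilon(g)}$. If $g$ is torsion, then $\varepsilon(g)=0$ and $g'=g$.

*Step 3: the extension.* Choose representatives $a$ of $G/p^{2k}G$ in $\bigoplus\mathbb Za_i$. For $F\in R$ we have $F_{a,2k}\in Q^{-2k}R_{s'}$. So $\theta(F_{a,2k})$ is defined modulo $p^{s'}Q^{-2k}$. Lift it to a polynomial $\theta_a$ with constant term $F_{a,2k}(x')$, and define
$$\Theta(F)(g)=\sum_a\delta_a(x)\,g'(a)\,\theta_a(\varepsilon(g)).$$
This function is analytic on $P(\mathcal L)$, extends $F_x$, and has norm at most $Q^{2k}$.

*Step 4: the bound.* By (4.1), at $\varepsilon=\varepsilon(g)$ we have
$$\theta(\delta_b)\equiv\delta_{p^{2k}b}(x)\,g'(p^{2k}b).$$
So $\Theta$ respects the relations $\varphi^{2k}(\delta_b)=\delta_{p^{2k}b}$ that arise when two decompositions are multiplied. It follows that
$$\Theta(FF')\equiv\Theta(F)\Theta(F')\pmod{p^{s'}Q^{-4k}}\qquad(F,F'\in R).$$
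The error has norm at most $1$, since $s'\ge4dk$. If $|\Theta(F)(g)|>1$ at some point $g$, induction gives $|\Theta(F^j)(g)|=|\Theta(F)(g)|^j$ for all $j$. This contradicts the bound $Q^{2k}$. ∎

**Proof of Theorem C(1).** By Proposition 3.1(2), for large $s$ and almost all $x\in\mathcal C(s)$ we have $|\lambda(x)|\ge p^{s-c}$. Since $\mathfrak n$ is complementary to $\mathrm{id}$, the module $o\cdot\mathrm{id}+o\cdot p^s\lambda(x)$ then contains $p^cW$ for a direct summand $W\subset\mathfrak g^\circ$ of rank $2$.

Apply Proposition 4.1 with $k=n+c$, and then Lemma 2.2. This gives
$$|\operatorname{Res}_{a,n}F(x)|\le Cp^{(d-2)n}|F|_s$$
for almost all $x$. The same bound therefore holds for the Gauss norm. ∎

## 5. Approximate relations among the coordinates of $\nu$

In this section $d\ge3$.

**Proposition 5.1.** *There is a constant $c$ with the following property. For each $n$ there is $k\ge n$ such that, for all large $s$ and $S=s+(d-2)n+c$,*
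$$|\mathbf r|_s\le p^{-n}\max\big(|\mathbf r|_S,\ p^{k-S}|\mathbf r\cdot\nu|_S\big).$$
*Here $\mathbf r$ is any vector of $d-1$ power series in $Z$ that converge on $\mathcal D(S)$ and have coefficients in a finite extension of $L$.*

We first recall what we need from [FF]. Choose $\bar u\in\mathbb C_p^\flat$ of valuation $1$. On the ring of ramified Witt vectors $W_{o_L}(o^\flat)[1/\pi,1/[\bar u]]$, define for $s\in\mathbb R$
$$\Big|\sum\pi^j[x_j]\Big|_s=\max_j|\pi|^jp^{-Q^{-s}v(x_j)}.$$
Let $B_I$ be the completion for the norms with $s\in I$, and let $B=B_{\mathbb R}$. The function $\log|f|_s$ is convex in $Q^{-s}$. The $q$-Frobenius $\phi$ satisfies $|\phi f|_{s+1/e}=|f|_s$.

On the associated curve the following facts hold.

- Every vector bundle is a sum of bundles $\mathcal O(i/j)$, of rank $j$ and degree $i$, with $i,j$ coprime.
- $H^0(\mathcal O(i/j))=B^{\phi^j=\pi^i}$, which is nonzero exactly when $i\ge0$. Also $H^0(\mathcal O)=L$.
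- A nonzero section of $\mathcal O(1)$ has exactly one zero, which determines it up to $L^\times$.

There is an element $\mathbf u\in W_{o_L}(o^\flat)$ with $\mathbf u\equiv[\bar u]\bmod\pi$ and $\phi\mathbf u=[\pi](\mathbf u)$; see [C1, §9]. For $s\ge1$, the substitution $f\mapsto f(\mathbf u)$ preserves $|\cdot|_s$ on power series over $\breve L$. Indeed $|\mathbf u-[\bar u]|_s<|[\bar u]|_s$, and the powers of $[\bar u]$ are orthogonal over $\breve L$.

*Proof of Proposition 5.1.*

*Step 1: an exact eigenvector.* Write $\nu\circ[\pi]=\pi^*\nu+b$ with $b$ bounded, and put
$$\tilde\nu=\nu(\mathbf u)-\sum_{j\ge0}(\pi^*)^j\phi^{-j-1}\big(b(\mathbf u)\big)\in\mathfrak n\otimes_LB.$$
Then $\phi\tilde\nu=\pi^*\tilde\nu$, and $|\tilde\nu-\nu(\mathbf u)|_s\le C$ for all $s$.

The eigenvalues of $\pi^*$ are conjugates of $\pi$. By the Dieudonné–Manin theorem, there is a basis of $\mathfrak n\otimes\breve L$ in which the $d-1$ coordinates of $\tilde\nu$ lie in $B^{\phi=\pi}$. They are linearly independent by Proposition 3.1(2) and (3). We use this basis, which changes norms only by constants.

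*Step 2: the bundle of relations.* The coordinates of $\tilde\nu$ define a map $\mathcal O^{d-1}\to\mathcal O(1)$. It is surjective, since two independent sections have different zeros. Its kernel has rank $d-2$, degree $-1$, and no nonzero global section. Each summand of the kernel therefore has degree at most $-1$. So the kernel is $\mathcal O(-1/(d-2))$.

Consequently, for every compact interval $I$, pairing with $\tilde\nu$ is a surjection $B_I^{d-1}\to B_I$. Its kernel has a basis $\mathbf v_1,\dots,\mathbf v_{d-2}\in B^{d-1}$, independent of $I$, with $\phi^{d-2}\mathbf v_i=\pi\mathbf v_i$. For all integers $s$,
$$C^{-1}\max_i|h_i|_s\le p^{-s/(d-2)}\Big|\sum h_i\mathbf v_i\Big|_s\le C\max_i|h_i|_s.\tag{5.1}$$
This holds for each single $s$, because the $\mathbf v_i$ form a basis of a direct summand. Applying $\phi^{e(d-2)}$ carries it from $s$ to $s+d-2$ with the same constant.

*Step 3: correcting an approximate relation.* Decomposing in an orthogonal basis of the coefficient field, we may assume that $\mathbf r$ has coefficients in $L$. All estimates are homogeneous, so we write them in the case where the maximum in the statement is $1$.

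Choose $j$ with $Q^j\ge S-s+j$, and put $I=[s-j,S]$. The length of $I$ depends only on $n$. Translating one fixed interval by powers of $\phi^e$, we find $\mathbf v_0\in B_I^{d-1}$ with $\mathbf v_0\cdot\tilde\nu=1$ and of norm at most $C_np^{-S}$ on $I$.

By the maximum principle, $h=\mathbf r(\mathbf u)\cdot\tilde\nu$ has norm at most $\max(p^{S-k},C)$ on $I$. Take $k$ large in terms of $n$, and then $s$ large. Then $h\mathbf v_0$ has norm at most $p^{-n}$ on $I$. Write
$$\mathbf r(\mathbf u)-h\mathbf v_0=\sum h_i\mathbf v_i .$$
By (5.1), $|h_i|_{s'}\le Cp^{-s'/(d-2)}$ at both ends $s'$ of $I$.

In the convexity inequality at $s$, the end $s-j$ has weight at most $Q^{-j}$. By the choice of $j$, we get $|h_i|_s\le Cp^{-S/(d-2)}$. Using (5.1) again,
$$|\mathbf r|_s\le\max\big(p^{-n},\,Cp^{-(S-s)/(d-2)}\big).$$
The constant $C$ does not depend on the constant $c$ in the definition of $S$. Taking $c$ large finishes the proof. ∎

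**Corollary 5.2.** *With these parameters, there is a matrix in $\mathrm{GL}_{d-1}(\mathcal O(\mathcal D(S)))$ whose columns span lattices $\mathcal M(x)\subset\mathfrak n\otimes\mathbb C_p$ such that:*

- *$\mathcal M(x)\supset\mathfrak n^\circ$ for all $x$;*
- *$\mathcal M(x)\supset p^{-n}\mathfrak n^\circ$ for $x\in\mathcal D(s)$;*
- *$\mathcal M(x)=\mathfrak n^\circ+p^{S-k}o\,\nu(x)$ for almost all $x$.*

*Proof.* Rescale $Z$ over a finite extension $L_*$ of $L$ to get a coordinate $z$ with $|z|_S=1$. The ring $A=o_{L_*}\langle z\rangle$ is regular of dimension $2$. Put
$$M=\{\mathbf r\in A^{d-1}:p^{S-k}\,\mathbf r\cdot\nu\in A\}.$$
The quotient $A^{d-1}/M$ embeds in $A[1/p]/A$, so no maximal ideal is associated to it. By the Auslander–Buchsbaum formula, $M$ is projective. It is free, since its reduction is free over a polynomial ring in one variable.

Let $\mathcal M$ be the dual of $M$. The first property is clear. The second holds because $|\mathbf r|_s\le p^{-n}$ for $\mathbf r\in M$, by Proposition 5.1. The third holds at the generic point of the special fibre, hence on a dense open subset of it. ∎

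## 6. A maximum principle for extension norms

**Proposition 6.1.** *Let $\mathcal D$ be a closed disc over $\mathbb C_p$, and let $\mathsf L\in\mathrm{GL}_d(\mathcal O(\mathcal D))$. Suppose that the lattices $\mathcal L(x)=\mathsf L(x)\mathfrak g^\circ$ satisfy*
$$p^b\mathfrak g^\circ\subset\mathcal L(x)\subset p^{-k}\mathfrak g^\circ$$
*for all $x$. Let $f$ be analytic on $\mathcal D\times\mathfrak X[p^k]$. If $\|f_x\|_{\mathcal L(x)}\le M$ for almost all $x$, then $\|f_x\|_{\mathcal L(x)}\le C_bM$ for all $x$. The constant $C_b$ depends only on $p$, $d$ and $b$.*

The constant is independent of $k$. To achieve this we pass to a perfectoid cover and return through a splitting, as in the proofs of the direct summand theorem by André and Bhatt.

We use almost purity [Sc, KL] in the following form. Let $Y'\to Y$ be a surjective finite étale map, with $Y$ affinoid perfectoid over $\mathbb C_p$. Then $Y'$ is affinoid perfectoid. For every $\varepsilon>0$ there are finitely many functions $\gamma,\alpha_i,\beta_i$ on $Y'$, of norm at most $p^\varepsilon$, such that
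$$\operatorname{Tr}\gamma=1,\qquad h=\sum_i\beta_i\operatorname{Tr}(\alpha_ih)\quad\text{for all }h\in\mathcal O(Y').\tag{6.1}$$

*Proof.* Let $U\to\mathcal D$ be the perfectoid disc obtained by adjoining all $p$-power roots of a coordinate. Put $\mathbb B=B(0)^d$, and let $\tilde{\mathbb B}$ be the limit of the $B(j)^d$ under the $p$-th power maps. It is affinoid perfectoid.

Write $w$ for the tuple of multiplicative coordinates on $\mathbb B$. By Lemma 2.1, every function $h$ on $\tilde{\mathbb B}$ has a convergent expansion
$$h=\sum_\iota w^\iota h_\iota,\qquad\iota\in(\mathbb Z[1/p]\cap[0,1))^d,\qquad h_\iota\in\mathcal O(\mathbb B).$$
Each map $h\mapsto h_\iota$ is $\mathcal O(\mathbb B)$-linear, of norm at most $p^{2d}$. The same holds on $U\times\tilde{\mathbb B}$.

The tubes $P_x=P(\mathcal L(x))$ form a finite étale cover
$$P\to U\times\mathbb B,\qquad(x,g)\mapsto\big(x,\exp(\mathsf L(x)^{-1}\log g)\big).$$
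Its fibre over $w=1$ is $U\times\mathfrak X[p^k]$. Let $P'$ be its pullback to $U\times\tilde{\mathbb B}$. Choose $\alpha_i,\beta_i$ on $P'$ as in (6.1), of norm at most $p$.

Extend $f$ arbitrarily to a function $\tilde f$ on $P$, and put
$$H_{i,\iota}=\big(\operatorname{Tr}(\alpha_i\tilde f)\big)_\iota\Big|_{w=1}\in\mathcal O(U).$$
By $\mathcal O(\mathbb B)$-linearity, the value $H_{i,\iota}(x)$ depends only on $f_x$. It can therefore be computed from any extension of $f_x$ to $P_x$. Hence
$$|H_{i,\iota}(x)|\le C\|f_x\|_{\mathcal L(x)}.\tag{6.2}$$

For the converse inequality, fix $x\in U(\mathbb C_p)$. We construct an $\mathcal O(P_x)$-linear retraction
$$\mathrm{pr}:\mathcal O(P'_x)\to\mathcal O(P_x)$$
of norm at most $C_b$.

Let $\tilde P_x$ be the limit of the preimages of $P_x$ under $g\mapsto g^{p^j}$. It is a rational subdomain of a perfectoid polydisc, so it is affinoid perfectoid. The space $P'_x\times_{P_x}\tilde P_x$ is the limit of a tower of finite étale covers of $\tilde P_x$. At the $j$-th step choose $\gamma_j$ of trace $1$ and norm at most $p^{2^{-j}}$. Composing the maps $h\mapsto\operatorname{Tr}(\gamma_jh)$ gives a retraction onto $\mathcal O(\tilde P_x)$ of norm at most $p$.

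Next, $P_x$ is stable under translation by $\exp(p^b\varpi\mathfrak g^\circ)$. So for $j\ge b$, its preimage under $g\mapsto g^{p^j}$ is stable under $B(j-b)^d$. By Lemma 2.1, averaging over $\mu_{p^j}^d$ has norm at most $p^{2d}Q^b$ on this preimage. These averages define a retraction $\mathcal O(\tilde P_x)\to\mathcal O(P_x)$. Composing the two retractions gives $\mathrm{pr}$.

Apply $\mathrm{pr}$ to (6.1) with $h=\tilde f$, and restrict to $w=1$. This shows that the convergent sum
$$\sum_{i,\iota}H_{i,\iota}(x)\,\mathrm{pr}(\beta_iw^\iota)$$
extends $f_x$ to $P_x$. Therefore
$$\|f_x\|_{\mathcal L(x)}\le C_b\sup_{i,\iota}|H_{i,\iota}(x)|.\tag{6.3}$$

A function on $U$ attains its supremum at almost all points. So (6.2) and (6.3) give the result. ∎

## 7. The upper bounds and the Hartogs theorem

**Proof of Theorem C(2).** For $d=2$ this is part (1), so let $d\ge3$. Take $k$, $S$ and $\mathcal M$ from §5, with $s$ large in terms of $k$. Suppose first that $F$ is analytic on $\mathcal D(S)$. Put
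$$\mathcal L(x)=p^{c_1}\big(p^{-k}o\cdot\mathrm{id}\oplus\omega^{-1}\mathcal M(x)\big).$$

Recall that $\omega^{-1}\nu=\lambda+O(1)$. For a sufficiently large constant $c_1$, Corollary 5.2 shows that Proposition 4.1 applies to $\mathcal L(x)$ for almost all $x\in\mathcal D(S)$. For these $x$,
$$\|F_x\|_{\mathcal L(x)}\le p|F|_S .$$

The inclusion $\mathcal L(x)\subset p^{-k}\mathfrak g^\circ$ holds for almost all $x$, hence for all $x$ by the maximum principle. Also $\mathcal L(x)\supset p^{c}\mathfrak g^\circ$ everywhere. Proposition 6.1 therefore gives $\|F_x\|_{\mathcal L(x)}\le C|F|_S$ on all of $\mathcal D(S)$.

For $x\in\mathcal D(s)$ we have $\mathcal L(x)\supset p^{c_2-n}\mathfrak g^\circ$, with $c_2$ constant. For $n\ge c_2$, Lemma 2.2 gives
$$|F|_{s,n-c_2}\le C|F|_{s+(d-2)n+c}.$$
Replace $n$ by $n-c$ and apply (2.1) a bounded number of times. Since $d-2\ge1$, this proves the claim for $n\ge c+c_2$. For smaller $n$ it follows directly from (2.1). ∎

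**Proof of Theorem A(1).** The lower bound follows from (2.2). For the upper bound let $F=F_\mu$, let $r>\rho(F)$, and put $h=r+(d-2)\min(r,1)$. Fix $n\ge1$ and a sufficiently large $s_1\ge s_0(n)$. Define
$$N(F)=\sup_{s\ge s_1}p^{-rs}|F|_s<\infty .$$
We have $|F_{a,n}|_s\le|F|_{s+n,n}$. Applying Theorem C(1) if $r\ge1$, and Theorem C(2) if $r<1$, gives
$$N(F_{a,n})\le Cp^{hn}N(F).$$
The functions $F_{a,n}$ are again $K$-rational, so we can iterate:
$$N(F_{a,jn})\le(Cp^{hn})^jN(F)\qquad(j\ge1).\tag{7.1}$$
By (2.2), $\operatorname{ord}\mu\le h+(\log_pC)/n$. Let $n\to\infty$, and then let $r\to\rho(F)$. ∎

**Proof of the extension statement in Theorem B.** Choose $r$ with $\rho(F)<r<1$. Theorem C(1) only involves circles. So the argument above, with $s_1$ large, proves (7.1) for $F$ with $h=r+d-2$.

The residue of a differential form on an annulus is invariant under translation by torsion points. Pulling back by $[p]$ multiplies it by the degree $Q$. Since $\varphi(dy)=p\,dy$,
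$$\operatorname{res}(\delta_{-a}F\,dy)=\operatorname{res}\big(\varphi^{jn}(F_{a,jn})\,dy\big)=p^{(d-1)jn}\operatorname{res}(F_{a,jn}\,dy).$$
By (7.1), the right side has absolute value $O\big((Cp^{(r-1)n})^j\big)$. Choose $n$ with $Cp^{(r-1)n}<1$ and let $j\to\infty$. The left side must vanish.

The $\delta_a$ span a dense subspace, so $\operatorname{res}(fF\,dy)=0$ for every function $f$ analytic on the open disc. As $dy/dZ$ is a unit there, the Laurent series $F$ has no negative terms. ∎

## 8. Exactness in small orders

For a power series $f(T_1,\dots,T_d)$ and $\ell\in\mathbb Z_p^d$, put
$$f_\ell(Y)=f\big((1+Y)^{\ell_1}-1,\dots,(1+Y)^{\ell_d}-1\big).$$
The *order* of a series is the lowest total degree that occurs in it. The following lemma is a variant of Arsovski's estimate [Ar].

**Lemma 8.1.** *If $f\in\mathbb F_p[[T_1,\dots,T_d]]$ has order $D\ge1$, then some $f_\ell$ has order at most $D(1+\log_pD)$.*

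*Proof.* Put $y_j=(1+Y)^j-1$. Expand $f=\sum c_\alpha N_\alpha$ with $c_\alpha\in\mathbb F_p[[Y]]$, in the Newton basis
$$N_\alpha=\prod_i\prod_{j<\alpha_i}(T_i-y_j).$$
Modulo $Y$, the element $c_\alpha$ is the coefficient of $T^\alpha$ in $f$. So $c_\alpha$ is a unit for some $\alpha$ with $|\alpha|=D$.

For $\ell\in\mathbb N^d$, the ratio $(N_\alpha)_\ell/(N_\alpha)_\alpha$ is a product of Gaussian binomial coefficients in $1+Y$. These ratios form an integral unitriangular matrix. Hence $c_\alpha(N_\alpha)_\alpha$ is an $\mathbb F_p[[Y]]$-linear combination of the $f_\ell$. Its order is
$$\sum_i\sum_{j=1}^{\alpha_i}p^{v(j)}\le D(1+\log_pD).\qquad∎$$

Applying this lemma to successive $p$-adic digits would lose a logarithmic factor at each digit. Witt components avoid this, because they commute with $f\mapsto f_\ell$.

**Lemma 8.2.** *Let $1\le j<D$ and $f\in\mathbb Z_p[[T_1,\dots,T_d]]$. Suppose that $f_\ell\in(p^j,Y^D)$ for all $\ell$. Then $f\in(p^j)+(T_1,\dots,T_d)^E$ for every integer $E\ge0$ with*
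$$E+d+j\le D_*:=\frac{D-j}{j+\log_pD}.$$

*Proof.* The Frobenius lift $\varphi(1+T_i)=(1+T_i)^p$ defines a ring homomorphism to the Witt vectors, with ghost components $\varphi^i(f)$. Reduce it modulo $p$ and truncate it to obtain
$$f\mapsto(w_0,\dots,w_{j-1})\in W_j(\mathbb F_p[[T_1,\dots,T_d]]).$$
This construction commutes with $f\mapsto f_\ell$.

In $W_j(\mathbb F_p[[Y]])$ we have $p^j=0$. The image of $Y$ has the form $[Y]+V(x)$, and $V(x)^j=0$. So the image of $f_\ell$ is divisible by $[Y]^{D-j}$. Thus $(w_i)_\ell$ has order at least $p^i(D-j)$ for every $\ell$. Since $1+i\le j$, Lemma 8.1 shows that $w_i$ has order at least $p^iD_*$.

Choose lifts $\tilde w_i$ of the same order, and put $P=p^{j-1}$. The ghost formula gives
$$\varphi^{j-1}(f)\equiv\sum_{i<j}p^i\tilde w_i^{\,P/p^i}\pmod{p^j}.$$
The right side has order at least $P(E+d+j)$. It therefore lies in $(T_1^P,\dots,T_d^P)^{E+j}$. Since $T_i^P\equiv\varphi^{j-1}(T_i)\bmod p$, we get
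$$\varphi^{j-1}(f)\in(p^j)+\big(\varphi^{j-1}T_1,\dots,\varphi^{j-1}T_d\big)^E.$$
The power series ring is free over its image under $\varphi^{j-1}$, with a basis containing $1$. Projecting onto that basis element gives the result. ∎

**Proof of Theorem A(2).** Put $F=F_\mu$. By Theorem A(1), $\operatorname{ord}\mu\le(d-1)r<1$. Fix $h$ with $r<h<1$ and $\|\mu\|_n=O(p^{hn})$.

Because $h<1$, the Riemann sums of any Lipschitz function against $\mu$ converge. For locally $L$-analytic functions they converge to the given integral. If a function is bounded by $1$ and has Lipschitz constant at most $p^n$, its integral is $O(p^{hn})$. To see this, compare successive Riemann sums from level $n$ on.

Identify $G$ with $\mathbb Z_p^d$. The function $\binom{x}{\alpha}=\prod\binom{x_i}{\alpha_i}$ has Lipschitz constant at most $|\alpha|$. So
$$\Phi(T)=\sum_\alpha c_\alpha T^\alpha,\qquad c_\alpha=\int\binom x\alpha d\mu,$$
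satisfies $|c_\alpha|=O(|\alpha|^h)$. The series $\Phi$ agrees with $F$ at torsion points. For $\ell\in\mathbb Z_p^d=\operatorname{Hom}(G,\mathbb Z_p)$, the series $\Phi_\ell$ is the Amice transform of $\ell_*\mu$.

*Step 1: the pushforwards have order at most $r$.* For $b\in\mathbb Z_p$ put
$$\Sigma_n=p^n\,(\ell_*\mu)(b+p^n\mathbb Z_p)=\sum_{\zeta^{p^n}=1}\zeta^{-b}F(\zeta^\ell).$$
Since $F$ is $K$-rational, $\Sigma_n-\Sigma_{n-1}$ is a sum of traces from $K(\mu_{p^n})$ to $K$. The different of this extension has valuation at least $n-c$. Hence
$$|\Sigma_n-\Sigma_{n-1}|=O(p^{(r-1)n}).$$
Since $h<1$, we have $\Sigma_n\to0$. Summing the tail gives $|(\ell_*\mu)(b+p^n\mathbb Z_p)|=O(p^{rn})$, uniformly in $\ell$ and $b$. By the Riemann sum estimate, the coefficients of $\Phi_\ell$ of degree less than $p^n$ are $O(p^{rn})$, uniformly in $\ell$.

*Step 2: the coefficients of $\Phi$.* Decomposing in a $\mathbb Q_p$-basis of $K$, we may assume in this step that $\Phi$ has coefficients in $\mathbb Q_p$. Let $\Phi^{(n)}$ be its truncation to degrees less than $p^n$. Choose integers $A>B\ge0$, with $A=O(n)$ and $p^B=O(p^{rn})$, such that

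- $f=p^A\Phi^{(n)}$ is integral, and
- each $p^B\Phi_\ell$ is integral in degrees less than $p^n$.

Then $f_\ell\in(p^{A-B},Y^{p^n})$ for all $\ell$. By Lemma 8.2, there is a constant $C'$ such that, for large $n$, we have $|c_\alpha|\le p^B$ whenever $|\alpha|<p^n/(C'n)$. Consequently
$$|c_\alpha|=O\big((|\alpha|\log|\alpha|)^r\big).$$

*Step 3: conclusion.* The supremum of $|\Phi|$ on $B(n)^d$ is now $O(n^rp^{rn})$. Lemma 2.1 gives the same bound for $|\mu(a+p^nG)|$.

The Riemann sums of $((x-a)/p^n)^j$ over $a+p^nG$ at levels $m$ and $m+1$, where $m\ge n$, differ by $O(p^{n-m}m^rp^{rm})$, uniformly in $a$ and $j$. As $r<1$, we conclude that $\|\mu\|_n=O(n^rp^{rn})$. ∎

## 9. Sharpness

We descend functions from $\mathbb C_p$ to $L$ by averaging against elements of trace one, as in Tate's method [Ta]. This costs one order of growth.

Choose $\alpha_m$ in the inverse different of $L_{m+1}/L_m$, with trace $1$. Put $\beta_m=\alpha_0\cdots\alpha_{m-1}$. Then
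$$\operatorname{Tr}_{L_{m+1}/L_m}\beta_{m+1}=\beta_m,\qquad\operatorname{Tr}_{L_m/L}\beta_m=1,\qquad|\beta_m|\le p^m.$$
The last bound holds because $L_m$ lies in an unramified extension of $L(LT[p^m])$.

**Lemma 9.1.** *Let $f\in L[[Z]]$ converge on the open unit disc. There is an $L$-rational function $F$ on $\mathfrak X$ with $|F|_s\le Cp^s|f|_s$ for all $s$, and*
$$\sum_{\xi\in\mathfrak X[p^n]}F(\xi)=\sum_{z\in LT[p^n]}f(z)\qquad\text{for all }n.$$

*Proof.* The function $F_m=\operatorname{Tr}_{L_m/L}(\beta_mf(Z_m))$ is $L$-rational on $\mathcal D(m-c_0)$. For $m=s+c_0$ we have $|F_m|_s\le Cp^s|f|_s$. For larger $m$,
$$F_m-F_{m-1}=\operatorname{Tr}_{L_m/L}\big(\beta_m(f(Z_m)-f(Z_{m-1}))\big).$$
By Lemma 3.2, this has norm at most $p^m\cdot Cp^{s-m}|f|_s$ on $\mathcal C(s)$. So $|F_m|_s\le Cp^s|f|_s$ for all $m\ge s+c_0$.

Each Taylor coefficient of $F_m$ in the variable $y$ stays in a bounded subset of the locally compact field $L$. So a subsequence converges coefficientwise. By the bounds just proved, it converges uniformly on every $\mathcal D(s)$. Let $F$ be the limit.

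Finally, $Z_m=Z$ at torsion points, and $\sum_{z\in LT[p^n]}f(z)$ lies in $L$. Hence $F_m$ has the required sum for large $m$, and so does $F$. ∎

**Proof of Theorem A(3).** Let $\mathcal B$ be the Banach space of $f\in L[[Z]]$ with $\sup_sp^{-(r-1)s}|f|_s<\infty$. Consider the functionals
$$I_n(f)=Q^{-n}\sum_{z\in LT[p^n]}f(z).$$

The series $f_n=Z^{Q^n-1}/\log_{LT}'(Z)$ has norm $O(p^{-(r-1)n})$ in $\mathcal B$. The points of $LT[p^n]$ are the roots of the monic polynomial $[\pi^{en}](Z)$, which has degree $Q^n$. Its derivative at a root $z$ is $\pi^{en}\log_{LT}'(z)$. Euler's interpolation formula therefore gives $\sum_zf_n(z)=\pi^{en}$. So the norm of $I_n$ is at least a positive constant times $p^{(r+d-2)n}$.

By the uniform boundedness principle, some $f\in\mathcal B$ satisfies $|I_n(f)|\ge p^{(r+d-2)n}/n$ for infinitely many $n$. Let $F=F_\mu$ be given by Lemma 9.1. Then $\rho(F)\le r$ and $\mu(p^nG)=I_n(f)$. Hence $\operatorname{ord}\mu\ge r+d-2$. By Theorem A(1), both inequalities are equalities. ∎

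**End of the proof of Theorem B.** Repeat the proof of Lemma 9.1 with $1/(\Omega_mZ_m)$ in place of $f(Z_m)$. The same estimates hold on each circle, by Lemma 3.2. Each $F_m$ now has a single pole, at the origin, with polar part $1/y$. The limit $F$ has the same pole and satisfies $|F|_s\le Cp^s$. Thus $F\in\mathscr R_L(\mathfrak X)$ does not extend analytically to $\mathfrak X$. By the extension statement proved in §7, $\rho(F)=1$. ∎

The coefficient $d-2$ cannot be lowered in either part of Theorem C. Otherwise the argument of §7 would contradict Theorem A(3) at $r=1$.
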